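\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}

\def\calF{\mathcal{F}}
\def\calB{\mathcal{B}}
\def\tO{\widetilde{O}}
\def\eps{\varepsilon}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill$\Box$\medskip}

\title{Shortest Paths Among Obstacles in the Plane\\ in Optimal Time and Sublinear Workspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Euclidean shortest paths among $h$ disjoint polygonal obstacles with $n$ vertices in total. Wang [SODA 2021] solved the problem in $O(n\log n)$ time and $O(n)$ space. Wang [J.~ACM 2023] and Chan [SoCG 2026] then lowered the time to the optimal $O(n+h\log h)$. These algorithms all need $\Omega(n)$ words of memory in addition to the input. We show that this memory is unnecessary. For every fixed $\eps>0$, a shortest path between two points can be found deterministically in $O(n+h\log h)$ time with read-only input and $O(n^{\eps}+h\log^c n)$ words of workspace, where $c$ is an absolute constant. Distances to $k$ query points can be computed together, with $h+k$ in place of $h$. The result is new even for a simple polygon, where the best previous running time with $O(n^\eps)$ words was $O(n^{2-\eps})$ and ours is $O(n)$. We obtain the same bounds for computing the vertical decomposition of the free space.
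\end{abstract}

\section{Introduction}

Consider $h\ge1$ pairwise disjoint polygonal obstacles in the plane that have $n$ vertices altogether, and write $\calF$ for the {\em free space} outside their interiors. We want a shortest path in $\calF$ from a point $s$ to a point $t$. Its length is denoted by $d(s,t)$.

Algorithms that search the visibility graph~\cite{GM} take quadratic time in the worst case. The faster algorithms simulate a wavefront that expands from $s$, a technique known as the continuous Dijkstra method. With it, Mitchell~\cite{Mit} obtained $O(n^{3/2+\eps})$ time, and Hershberger and Suri~\cite{HS} obtained $O(n\log n)$ time and space. Wang~\cite{W21} reduced their space bound to $O(n)$. He later achieved $O(n+h\log h)$ time and $O(n)$ space for a triangulated free space~\cite{W23}, and Chan~\cite{Chan} recently showed how to triangulate in $O(n+h\log h)$ time. This matches the lower bound in the algebraic computation tree model (see~\cite{W23}).

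The space bound $O(n)$ is optimal in the sense that the input occupies that much. It leaves open how much memory the computation itself requires. This is measured in the {\em limited workspace model}~\cite{BKM}, in which the input is read-only, the output is write-only, and only the remaining memory is counted. In this model the problem has been studied for simple polygons. With $w$ words, Asano et al.~\cite{ABB} find a shortest path in $O(n^2/w)$ time after quadratic preprocessing. Har-Peled~\cite{HP} removed the preprocessing by randomization, for $w=O(n/\log^2n)$. Oh and Ahn~\cite{OA} obtained $O(n^2/w)$ time deterministically, both for shortest paths and, improving on~\cite{AKP}, for triangulation. We know of no faster algorithm for general simple polygons, and of no algorithm for polygonal obstacles that combines optimal time with $o(n)$ workspace.

\subsection{Our result}

We compute a shortest path in $O(n+h\log h)$ time with $O(n^\eps+h\log^cn)$ words of workspace, for any fixed $\eps>0$ and an absolute constant $c$ (Theorem~\ref{thm:main}). The time remains optimal. The workspace is $o(n)$ whenever $h=o(n/\log^cn)$, and it is within a polylogarithmic factor of $h$ once $h\ge n^\eps$. For a simple polygon we get linear time with $O(n^\eps)$ words.

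The algorithms of~\cite{HS,W21,W23} also build the shortest path map of $s$. That map has $\Theta(n)$ size and does not fit in our workspace, and we do not construct it. In its place we answer any $k$ queries given in advance, in $O(n+(h+k)\log(h+k))$ time with $O(n^\eps+(h+k)\log^cn)$ words. When $h$ is within a polylogarithmic factor of $n$, we gain nothing and simply run the earlier algorithms.

Our approach has three parts. The first cuts $\calF$ by vertical chords into few cells of small size. Cells of this kind appear in~\cite{HP,OA}, where finding them takes $O(n^2/w)$ time. We let each of $n^{\Theta(\eps)}$ parts of the boundary choose chords recursively as if it were alone, and then redraw all these chords in one pass over the input. We prove that every resulting face is small. The idea of consulting a coarse visibility map of each subchain comes from Chazelle's triangulation algorithm~\cite{Cha}.

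The second part is a continuous Dijkstra algorithm for a region bounded by $m$ convex chains. It uses $m\log^{O(1)}n$ time and space and reads only that many vertices of the chains. We take from~\cite{HS} the conforming subdivision and the idea of processing well-separated segments once each, in approximate time order. We take from~\cite{HSY,W23} the idea of letting an entire chain generate a wavelet. Our algorithm differs in that it handles four cones of directions separately, and in that it moves wavefronts without ever copying them. It therefore needs neither persistent wavefronts nor the snapshots of~\cite{W21}.

The third part replaces each cell by its hourglass, as in the corridor method~\cite{KMM,W23}. The chains of the hourglasses are too long to store. We keep a sparse index of each, and recompute a short part of it recursively whenever one of its vertices is requested.

\paragraph{Outline.}
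Section~\ref{sec:pre} fixes the model and states the results that we use. Sections~\ref{sec:cells}, \ref{sec:chains} and~\ref{sec:main} present the three parts in turn. Section~\ref{sec:con} contains some remarks and open problems.

\section{Preliminaries}\label{sec:pre}

We use a real RAM with square roots, as in~\cite{HS}. The obstacles are stored one after another in a read-only array, each in boundary order. An outer boundary is allowed and counts as an obstacle. If there is none, we add a large triangle, which changes no distance.

We assume general position. Besides the assumptions of~\cite{W23}, this means two things. The obstacle vertices and the given points have distinct abscissae. Among these points and the points where the vertical lines through them meet edges, three are collinear only if they lie on one edge or one vertical line.

The letter $n$ always denotes the size of the original input, even inside recursive calls. The notation $\tO(\cdot)$ hides a factor $\log^an$ with $a$ an absolute constant. We fix $\eps>0$, let constant factors depend on it, and set
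\[K=\lceil n^{\eps/4}\rceil .\]
Then $\tO(K^2)=O(K^3)$ and $\tO(K^3)=O(n^\eps)$.

We use the following known results. In (T1) and (T2) we bound the space by the running time.

\begin{description}
\item[(T1)] The vertical decomposition of a plane straight-line graph with $N$ edges and $r$ components can be built in $O(N+r\log r)$ time~\cite{Chan}. After linear-time preprocessing, it supports point location in $O(\log N)$ time~\cite{Kir}.

\item[(T2)] In $O(n+h\log h)$ time one can build a structure that returns $d(s,t)$ for any $t$ in $O(\log n)$ time, and a shortest path in additional time linear in its size~\cite{Chan,W23}. A shortest path in a simple polygon can be found in linear time~\cite{Cha,GHLST}.

\item[(T3)] Let $C$ be a simple polygon bounded by two paths, its {\em sides}, which are joined by two segments, its {\em doors}. Let $\pi_i$ be the shortest path in $C$ between the ends of side $i$. If $\pi_1$ and $\pi_2$ are disjoint, then together with the doors they bound an {\em open hourglass}. Otherwise they share one subpath, and their other parts bound a {\em funnel} at each door. The unshared parts are convex, bulge into the regions they bound, and turn by less than $2\pi$. Every shortest path in $C$ from one door to the other lies in the union of these regions and the shared subpath~\cite{GH}.

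\item[(T4)] For any $m$ points one can build in $O(m\log m)$ time a {\em conforming subdivision} of the plane with $O(m)$ axis-parallel edges and the following properties~\cite{HS} (see also~\cite{W23}). Each face has $O(1)$ edges and contains at most one of the points. Each edge $e$ lies in the interior of a union $U(e)$ of $O(1)$ faces that contains at most one of the points. Every edge $f$ on or outside the boundary of $U(e)$ is at distance at least $2\max\{|e|,|f|\}$ from $e$.
\end{description}

\section{Cutting the free space into cells}\label{sec:cells}

Fix a box $\calB$ that encloses everything. Its top and bottom are always treated as edges. A {\em strand} is a single point, or a non-closed path of consecutive obstacle edges whose first and last edges may be shortened. It is described by $O(1)$ words. An {\em instance} $E$ is a list of $r$ strands that meet only at their endpoints. Its size $N$ is $r$ plus its number of edges. Two vertices of $E$ may share an abscissa only if both are endpoints of strands.

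The two {\em chords} of a point are the vertical segments from it up and down to the next point of $E\cup\partial\calB$. A {\em tip} is an interior vertex of a strand whose two edges lie on the same side of the vertical line through it. To {\em list} $E$ is to output the chords of all its vertices in any order, with the two chords of a tip together. Each edge that a chord hits is named by its strand and its position in that strand.

The next lemma uses a blocking argument similar to one in~\cite{OA}.

\begin{lemma}\label{lem:rays}
The chords of $Q$ given points can be found in $O(N)+\tO(r+Q)$ time and $\tO(r+Q)$ workspace.
\end{lemma}
\begin{proof}
Read the edges in blocks of $B=(r+Q)\lceil\log n\rceil$. Apply (T1) to each block, locate all $Q$ points, and keep the nearest hits so far. A block with $r_i$ components costs $O(B+r_i\log n)$. There are at most $N/B+1$ blocks, and $\sum_ir_i=O(r+N/B)$.
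\end{proof}

The upward chord from the highest vertex of a strand is called a {\em cut}. The union of $E$, the cuts and $\partial\calB$ is connected. Hence it divides $\calB$ into simply connected regions, which we call {\em basins}. After one use of Lemma~\ref{lem:rays} and sorting, we have the boundary walks of all basins, described in $O(r)$ words.

\begin{lemma}\label{lem:cells}
Let $\lambda\ge1$ and $q=r+N/\lambda$. We can compute $O(q)$ chords, including those of all strand endpoints, that divide $\calB\setminus E$ into simply connected {\em cells} with the following property. The boundary of a cell consists of at most two {\em sides}, each a path of at most $\lambda$ edges, and at most two {\em doors}, each a vertical segment or a point.

The algorithm lists one instance that has the same edges as $E$ and $O(q)$ strands. Apart from this it takes $O(N)+\tO(q)$ time and $\tO(q)$ workspace.
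\end{lemma}
\begin{proof}
Compute the cuts. Split the strands at the vertices where cuts start, make each edge hit by a cut a strand of its own, and split further so that no strand has more than $\lambda$ edges. An {\em arc} is a maximal part of the boundary walk of a basin that runs along one side of one new strand. There are $O(q)$ arcs, and each side of a strand with two or more edges is a single arc.

Call a tip {\em critical} if its own arc and the two arcs hit by its chords are all different. List the new instance, and draw the chords of all strand endpoints and all critical tips. Whether a tip is critical can be read off the strand names and sides in constant time. Indeed, a strand with one edge contains no tip and cannot be hit by both chords of one.

If we contract each arc of a basin to a point, its critical tips become interior-disjoint triangles inscribed in a circle. So there are $O(q)$ critical tips, and the cells can be assembled by sorting the ends of the chords.

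We now show that a cell $C$ touches at most two arcs. Consider the trapezoids of the full vertical decomposition. The {\em type} of a trapezoid is the set of the one or two arcs that contain its top and bottom. A {\em wall} is a chord of a vertex that is not a tip, or the union of the two chords of a tip. Inside $C$, the trapezoids at a wall of the first kind have equal types. At a wall of the second kind they have types $\{j,l\}$, $\{j,i\}$ and $\{i,l\}$, where $i,j,l$ are not all different. In both cases, the trapezoids at the wall involve at most two arcs.

Take two trapezoids of $C$ whose types have two elements, and join them by a shortest sequence of trapezoids of $C$ in which consecutive ones share a wall. The sequence crosses each intermediate trapezoid once, from one wall to the other. A vertical segment across a trapezoid of type $\{j\}$ cuts off a part of the basin in which all types are $\{j\}$. So no such trapezoid occurs in the sequence, and all types in it are equal. Thus $C$ has at most one type with two elements. By connectivity, $C$ touches at most two arcs.

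Finally, if a drawn chord has both ends on one arc, then one of them is an end of that arc. Hence the part of an arc on $\partial C$ is connected. The rest of $\partial C$ is vertical and forms the doors.
\end{proof}

\begin{lemma}\label{lem:list}
An instance can be listed in $O(N)+\tO(r)$ time and $\tO(r+K^3)$ workspace.
\end{lemma}
\begin{proof}
If $N\le K^3$, use (T1). Otherwise proceed as follows.
\begin{enumerate}
\item Compute the cuts. Concatenate the boundary walks of the basins and split the result into $K$ contiguous {\em sectors}, each running along $O(N/K)$ edges. For a sector $A$, let $E_A$ be the instance formed by these edges. The instances $E_A$ have $O(r+K)$ strands in total.
\item Apply Lemma~\ref{lem:cells} to each $E_A$ with $\lambda=\lceil N/K^2\rceil$, doing the listing recursively. Call the resulting chords and cells {\em private} to $A$. There are $O(r+K^2)$ private chords in total.
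\item Use Lemma~\ref{lem:rays} to draw, in $E$, the chords of all ends of private chords and of all strand endpoints. Together with the cuts, they divide $\calB\setminus E$ into $O(r+K^2)$ {\em faces}. Output the chords of those vertices for which they have been drawn.
\item For each face $\Phi$, recursively list the instance $E_\Phi$ formed by the edges that appear on $\partial\Phi$. For the vertices not handled in Step~3, output the listed chords that start into $\Phi$.
\end{enumerate}
A chord that starts into $\Phi$ stays in $\Phi$ and ends on $\partial\Phi$, so it is the same in $E_\Phi$ as in $E$. The two chords of a tip not handled in Step~3 lie in the same face. A table with $O(1)$ words per strand of $E_\Phi$ lets us filter a chord and translate its edge name in constant time. So the output is correct.

The main point is that {\em every face has $O(N/K)$ edges}. Fix a face $\Phi$ and a sector $A$. Let $p$ and $p'$ be interior points of non-vertical parts of $\partial\Phi$ that belong to $A$, with $p$ before $p'$ in $A$. The face is cut out of a basin by non-crossing chords, so $\partial\Phi$ visits the boundary of the basin in the order of its walk. Thus all non-vertical parts of $\partial\Phi$ between $p$ and $p'$ belong to $A$.

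Let $\rho$ be a curve inside $\Phi$ that follows this stretch of $\partial\Phi$ very closely. It avoids $E_A$. Suppose that it crosses a private chord $c$ of $A$. Beside the vertical parts of $\partial\Phi$, the curve is vertical and misses $c$. It makes no U-turn between two vertical parts, because both chords of every isolated point are drawn. So $\rho$ crosses $c$ next to a point $u\in c$ of a non-vertical part. Since $u$ lies on an edge of $E_A$ or of the box, it is an end of $c$. But then an initial piece of $c$ at $u$ was drawn in Step~3, and $\rho\subset\Phi$ cannot cross it.

Hence all non-vertical parts of $\partial\Phi$ in $A$ bound a single private cell, and they involve at most $2\lambda$ edges. Summing over the sectors gives $2K\lambda=O(N/K)$, as claimed.

Every recursive instance therefore has size $O(N/K)$, and the recursion has depth $O(1/\eps)$. The recursive instances of one call have total size $O(N)$ and $O(r+K^2)$ strands in total. The call itself takes $O(N)+\tO(r+K^2)=O(N)+\tO(r)$ time, because $N>K^3$, and it holds $\tO(r+K^2)$ words. Induction on the depth proves the lemma.
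\end{proof}

If $h$ is within a suitable polylogarithmic factor of $n$, we can afford the space of (T1). Otherwise Lemma~\ref{lem:list} takes $O(n)$ time. This gives the following result.

\begin{theorem}\label{thm:vd}
For every fixed $\eps>0$, the chords of the vertical decomposition of $\calF$ can be reported in $O(n+h\log h)$ time with $O(n^\eps+h\log^cn)$ words of workspace, where $c$ is an absolute constant.
\end{theorem}

\paragraph{Remark.}
A cell $C$ inside the free space is a simple polygon. If its boundary touched itself, one of its sides would be a closed curve, which no strand is. The sides of $C$ form an instance, and the doors of $C$ consist of chords of its strand endpoints. So we can apply Lemma~\ref{lem:cells} to this instance and keep the cells on the inner side of the strands. These cells subdivide $C$.

\section{Shortest paths among convex chains}\label{sec:chains}

Let $D$ be a bounded region that is the closure of its interior and whose boundary consists of $O(m)$ {\em chains}. A chain is a polygonal path with $O(n)$ vertices that turns by less than $2\pi$ and whose interior vertices are reflex in $D$. Chains meet only at their endpoints, and $O(1)$ of them meet at any point.

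We are also given $O(m)$ points called {\em nodes}. They include all endpoints of chains and no other point of a chain. Finally, there are $O(m)$ {\em links}, each joining two nodes and having a length at least their Euclidean distance. A path may move inside $D$ and may use links. The chains are accessible only through an {\em oracle}, which returns the $i$th vertex of a chain and the length of the chain up to it.

\begin{lemma}\label{lem:chains}
The distances from a node $s$ to all nodes can be computed with $\tO(m)$ time, oracle calls and workspace. Within the same bounds, a shortest path to any one node can be obtained as a sequence of $O(m)$ segments, chain portions and links.
\end{lemma}

This section proves Lemma~\ref{lem:chains}. We first place $O(m)$ short segments across $D$, called screens, so that a wavefront needs only $O(1)$ steps to get from one screen to the next. We then describe how wavefronts are propagated and merged, and process the screens in the manner of Dijkstra's algorithm. The data structure for wavefronts is deferred to Section~\ref{sec:proof}.

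\subsection{Screens and routes}

By binary search, we split every chain at $O(1)$ vertices, which become nodes. Afterwards each chain either is one segment or has all its edge directions in one open interval between consecutive multiples of $45^\circ$. A {\em frame} is one of the four coordinate systems obtained by rotation through a multiple of $90^\circ$. A {\em cone curve} of a frame moves to the right with slopes in $[-1,1]$. It is a {\em cone path} if it lies in $D$.

\begin{observation}\label{obs:cone}
A shortest path between nodes is a concatenation of links and of cone paths from node to node, each in a suitable frame.
\end{observation}
\begin{proof}
Cut the path at all nodes. A part that is not a link bends only at interior vertices of chains. Both segments at a bend are tangent to the chain, so their directions lie in the same open interval. Hence the part is one segment or has all its directions in one interval.
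\end{proof}

The following construction is carried out in each frame.

\begin{lemma}\label{lem:blinds}
In $\tO(m)$ time we can find $O(m)$ vertical segments, called {\em blinds}, and cut each into $O(1)$ {\em slats}, so that the following hold.
\begin{enumerate}
\item[(i)] No blind shares its abscissa with a node or another blind. The distance from a slat to any node or any other blind is at least three times the length of the slat.
\item[(ii)] Call two blinds or nodes {\em consecutive} if some cone curve joins them and meets no blind in between. For each blind or node we have a list of size $O(1)$ that contains everything consecutive with it, on either side.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply (T4) to the nodes and cut every edge into ten equal {\em bars}. Two bars $e,f$ are {\em near} if their distance is less than $20\max\{|e|,|f|\}$. By (T4), a bar $e$ is near $O(1)$ bars, and at most one node is at distance less than $20|e|$ from it.

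Let $X_e$ be the largest abscissa on $e$. In order of increasing $|e|$, choose a value $x_e\in(X_e,X_e+|e|)$ that is not the abscissa of a node and has not been used before. We require $x_e$ to differ by at least $\kappa|e|$ from the abscissa of the nearby node, and from $x_f$ for every earlier bar $f$ near $e$. This is possible for a small constant $\kappa\in(0,1)$.

The blind $\sigma_e$ has abscissa $x_e$ and extends $2|e|$ above and below the $y$-range of $e$. It lies within distance $3|e|$ of $e$. Every sufficiently long cone curve from a point of $e$ meets $\sigma_e$, and stays within distance $3|e|$ of $e$ until it does.

The distance between $\sigma_e$ and $\sigma_f$ is at least $\kappa\max\{|e|,|f|\}$. This holds by construction for near bars, and by the triangle inequality for the others. Likewise, $\sigma_e$ is at distance at least $\kappa|e|$ from every node. Cutting $\sigma_e$ into slats of length at most $\kappa|e|/3$ gives (i).

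For (ii), form a graph that joins near bars, and joins each face of the subdivision to its bars and to its node. The graph has bounded degree. If a face has a point within distance $3|e|$ of $e$, then $e$ is near one of its bars, so $e$ and the face are at graph distance at most two.

Consider a cone curve between consecutive objects, starting in a face $F$. Either it ends in $F$, or it meets a bar $g$ of $F$. In the second case it ends no later than at $\sigma_g$, and hence within distance $3|g|$ of $g$. So the two objects are at bounded graph distance, where $\sigma_e$ is identified with $e$. A search to bounded depth gives the lists.
\end{proof}

\paragraph{Screens.}
The slats may cross the chains quadratically many times, so we keep only some components of their intersections with $D$. Decompose $D$ by vertical segments through the nodes and the ends of the slats. This gives $O(m)$ {\em trapezoids}, each with a part of one chain as its floor and a part of another as its ceiling. A component either contains an end of its slat or {\em spans} a trapezoid from floor to ceiling. The {\em screens} are all components of the first kind, together with the leftmost and the rightmost spanning component of each trapezoid.

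There are $O(m)$ screens, and a plane sweep finds them in $\tO(m)$ time. A point is compared with a chain by binary search. The trapezoids spanned by a slat form a contiguous range in the search tree of the sweep, so one lazy range update records the slat in all of them. Sweeps in the two diagonal directions, with persistent search trees~\cite{ST}, also let us shoot rays of slope $\pm1$ in $\tO(1)$ time.

A {\em stop} is a screen or a node. We write $|I|$ for the length of a stop $I$, which is zero for a node. A {\em leg} is a cone path from a stop to a stop that meets no stop in between.

\paragraph{Routes.}
Fix a stop $I$. We name $O(1)$ {\em candidates} for the place where a leg from $I$ ends. If $I$ is the leftmost spanning screen of a trapezoid and the rightmost one is different, then the latter is the only candidate.

Otherwise, a cone path from $I$ meets its first further blind at a screen. To reach a spanning component that is not a screen, it would have to start on or cross the leftmost spanning screen of the same trapezoid. So in this case the list from Lemma~\ref{lem:blinds}(ii) serves as the set of candidates.

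Let $x_0<x_1<\dots<x_p$ be the abscissae of $I$ and of the candidates to its right. We build a tree of {\em steps}. A step starts from a vertical segment at some $x_i$ with $i<p$, called its {\em window}. The first window is $I$. If $I$ is a node, each of the $O(1)$ wedges of $D$ at $I$ is treated separately.

Let $R$ be the set of points with abscissa at most $x_{i+1}$ that cone paths from the window can reach. No stop meets $R$ strictly between $x_i$ and $x_{i+1}$, since the leftmost such stop would end a leg. In particular, no chain begins or ends there. So the ceiling of $R$ follows the ray of slope $1$ from the top of the window until a chain blocks it, and then follows that chain. The floor is symmetric. If floor and ceiling meet before $x_{i+1}$, the step is dropped.

Otherwise let $Y$ be the right side of $R$. The $O(1)$ parts of $Y$ that remain after removing the stops are the windows of the next steps. For each stop $J$ that meets $Y$, the sequence of steps taken so far is a {\em route} from $I$ to $J$, and $Y\cap J$ is its {\em landing}. Every leg lies in a route, and every route contains a leg. When we measure distances, we take the closures of all these sets.

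\begin{lemma}\label{lem:routes}
The tree of a stop has $O(1)$ steps and can be built in $\tO(1)$ time. Only $O(1)$ routes end at any screen.
\end{lemma}
\begin{proof}
The tree has bounded depth and bounded degree, and each step needs $O(1)$ ray shootings and binary searches.

Lemma~\ref{lem:blinds}(ii) and the choice of screens are symmetric between left and right. So the same construction can be run leftwards from a screen $J$, and it yields $O(1)$ routes. Two legs in the same leftward route start at the same stop, and the region between them lies in $D$ and meets no other stop. They therefore lie in the same rightward route.
\end{proof}

\subsection{Wavefronts}

A {\em generator} consists of a point $a$, the length of some path from $s$ to $a$, and a possibly empty chain portion that starts at $a$. It reaches a point by following the portion to the vertex of tangency and then going straight. Its value at that point is the total length. The final segments of these paths, extended forward, are its {\em rays}.

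A {\em wavefront} on a vertical segment $Z$ is a continuous function $f$ on $Z$ that is divided, from bottom to top, into {\em wavelets}. A wavelet is a subsegment of positive length on which $f$ agrees with one generator, whose paths to the subsegment are feasible and arrive from the left. On a wavelet, $f$ is convex and differentiable, and its derivative is the sine of the angle of the ray. In particular, $f$ is $1$-Lipschitz. At each common endpoint $z$ of two wavelets we require
\begin{equation}\label{eq:reg}
f'(z-)\ \ge\ f'(z+).
\end{equation}
If $Z$ is a single point, a wavefront is just a value with a path that attains it.

Suppose that $Z$ lies in the window of a step with region $R$ and right side $Y$. To {\em propagate} $f$ is to replace it by
\[f^+(y)=\min_{z\in Z}\bigl(f(z)+d_R(z,y)\bigr),\qquad y\in Y,\]
where $d_R$ is the shortest path distance in $R$.

\begin{lemma}\label{lem:prop}
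The function $f^+$ is a wavefront. Wavefronts can be stored in $O(1)$ words per wavelet so that the following operations are supported. Evaluating a wavefront, finding its $j$th wavelet, splitting it, and concatenating two wavefronts take $\tO(1)$ time. A propagation that deletes $\Delta$ wavelets takes $\tO(1+\Delta)$ time. Each operation creates $O(1)$ wavelets and generators.
\end{lemma}

The operations that change wavefronts consume their arguments. The proof is in Section~\ref{sec:proof}.

We will often use the following {\em exchange argument}. Let $Z$ lie below $Z'$ on the left side of an $x$-monotone region, overlapping it in at most a point. Let $H$ and $H'$ be the functions obtained by propagating values from $Z$ and from $Z'$. For points $y<y'$ on a vertical cross-section, the optimal paths from $Z$ to $y'$ and from $Z'$ to $y$ meet. Exchanging their tails gives $H(y)+H'(y')\le H(y')+H'(y)$. So $H-H'$ is nondecreasing on the cross-section.

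\begin{lemma}\label{lem:merge}
Suppose that two wavefronts are propagated to the same screen, either along different routes, or along one route from segments that overlap in at most a point. Then their difference is monotone on the segment where both are defined.
\end{lemma}
\begin{proof}
Widen each vertical cross-section of each route until it meets a chain or a stop. At any abscissa, the two widened cross-sections are equal or have disjoint interiors. Let $a$ be the last abscissa at which they are separated or at which one of the routes starts. At $x=a$, the two wavefronts are supported on segments that overlap in at most a point. If $a$ is the abscissa of the screen, we are done. Otherwise, to the right of $a$ both routes lie in one simply connected $x$-monotone region $M$, the union of the widened cross-sections.

A shortest path within a route bends only at reflex corners of the route. Each such corner lies on a chain or a stop, which bounds $M$ at that point from the same side. So the part of the path to the right of $a$ is locally shortest in $M$, and hence shortest in $M$. Both wavefronts are thus obtained by propagating through $M$ from the two segments at $x=a$, and the exchange argument applies.
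\end{proof}

Now consider $O(1)$ such wavefronts on a common segment. By Lemma~\ref{lem:merge}, their lower envelope can be formed by taking one interval from each. A crossing point is found by binary search over the wavelets and then over the vertices of two generators, followed by solving a quadratic equation. The envelope is then assembled by splitting and concatenating, in $\tO(1)$ time in total. Taking a minimum preserves~\eqref{eq:reg}, so the envelope is a wavefront.

\subsection{The wavefront expansion}

The nodes and the screens of all four frames are kept in one priority queue. The key of $s$ is $0$, and all other keys are initially infinite. As long as some key is finite, we extract a stop with the smallest key and {\em process} it.

\begin{itemize}
\item For a node, we declare its key to be its distance and relax its links. In each frame we send this value, as a one-point wavefront, through the tree of steps of the node.
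\item For a screen, we cut it at the ends of the landings on it. On each resulting segment we form the lower envelope of the stored wavefronts that cover the segment. A landing that is a single point is treated as a segment of its own. Each envelope is sent separately through the tree of steps of the screen.
\end{itemize}

After each step, the wavefront is split among the landings and the next windows. A wavefront that lands on a processed stop is discarded. If it lands on an unprocessed stop, it is stored there and evaluated at one point of the landing, and the key of the stop is lowered to this value if the value is smaller.

\paragraph{Cost.}
Landings depend only on the routes. By Lemma~\ref{lem:routes}, each screen therefore sends $O(1)$ wavefronts, and so it also receives $O(1)$. In total there are $O(m)$ operations, which create $O(m)$ wavelets and generators. Each wavelet is deleted at most once. By Lemma~\ref{lem:prop}, the time, the number of oracle calls and the workspace are $\tO(m)$.

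Every generator and every node records the generator or link by which it was reached. Following these records gives the description of a path required by Lemma~\ref{lem:chains}.

\paragraph{Correctness.}
Every computed value is the length of a feasible path. Take a shortest path to a node. By Observation~\ref{obs:cone}, it splits into links and legs. Let $s=I_0,I_1,\dots,I_l$ be its stops, let $z_j$ be the point where it meets $I_j$, and let $d_j$ be the distance from $s$ to $z_j$. By Lemma~\ref{lem:blinds}(i), $d_j-d_{j-1}$ is positive and at least $3\max\{|I_{j-1}|,|I_j|\}$. Hence
\begin{equation}\label{eq:gap}
d_i+|I_i|<d_j-|I_j|\qquad\text{for all } i<j .
\end{equation}

We show by induction on $j$ that $I_j$ is processed after $I_{j-1}$, and that it then holds the value $d_j$ at $z_j$. Suppose that $I_j$ is extracted while $I_{j-1}$ is unprocessed. Let $I_i$ be the first stop of the sequence that is unprocessed at this moment, so $i<j$. By induction, $I_i$ has already received the value $d_i$ at $z_i$. Its key is thus at most $d_i+|I_i|$, because wavefronts are $1$-Lipschitz. The key of $I_j$ is the length of a path to some point of $I_j$, so it is at least $d_j-|I_j|$. By~\eqref{eq:gap}, $I_j$ did not have the smallest key, a contradiction.

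So $I_{j-1}$ is processed first. It delivers the value $d_j$ at $z_j$, either by a link or along the route that contains the leg. This proves Lemma~\ref{lem:chains}, given Lemma~\ref{lem:prop}.

\subsection{Proof of Lemma~\ref{lem:prop}}\label{sec:proof}

Let the step go from abscissa $x_0$ to abscissa $x_1$. For a wavelet $v$ with segment $Z_v$, define
\[H_v(p)=\min_{z\in Z_v}\bigl(f(z)+d_R(z,p)\bigr),\qquad p\in R.\]
Then $f^+=\min_vH_v$ on $Y$. We use three properties.

\begin{enumerate}
\item[(a)] On $Y$, the function $H_v$ is differentiable and consists of $O(1)$ wavelets, which can be found in $\tO(1)$ time. To see this, attach to $R$ the funnel formed by the generator's paths to $Z_v$. Up to a constant, $H_v$ is the distance from one point in the resulting polygon. This polygon is bounded by $O(1)$ segments and convex chains, so $O(1)$ tangent searches suffice. Any new generator starts at an end of $Z_v$ or at a vertex of the floor or ceiling.
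\item[(b)] If $u$ is below $v$, then $H_u-H_v$ is nondecreasing on every vertical cross-section, by the exchange argument.
\item[(c)] If $H_v(p)<H_u(p)$, then $H_v<H_u$ along the entire optimal path of $v$ to $p$. The same holds with $\le$ in place of $<$. The reason is that $H_v$ grows at unit rate along this path, while $H_u$ grows at most at unit rate.
\end{enumerate}

Property (a) settles the case in which $Z$ is a point. The {\em free extension} of a wavelet is defined like $H_v$, with $R$ replaced by the half-plane to the right. It has the same three properties. By convexity, it agrees with the generator along each ray through the wavelet's segment.

\paragraph{Certificates.}
A wavefront is a balanced tree of its wavelets. Only the bottom and top wavelets store their segments. Every other wavelet $v$, with lower neighbor $u$ and upper neighbor $w$, stores a {\em certificate}. This is a copy of the three wavelets, with their segments, as they were on some line $x=a$ with $a\le x_0$.

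Let $U,V,W$ be the free extensions of the copies. The {\em zone} of $v$ is the set where $V<\min\{U,W\}$. By (b), the zone meets a vertical line in an open interval, which binary search finds in $\tO(1)$ time. By (c), once this interval is empty it remains empty further right. The {\em expiry} of the certificate is the first abscissa of a blind or node at which the interval is empty, or infinity if there is none. It too is found by binary search. The tree stores the smallest expiry in each subtree.

We maintain two invariants:
\begin{itemize}
\item the rays through the current segments of $u,v,w$ pass through the segments of their copies;
\item the zone meets the current line exactly in the interior of $Z_v$.
\end{itemize}
Both hold for a {\em fresh} certificate, made on the current line. The second lets us recover any segment in $\tO(1)$ time. Evaluation and selection are now tree searches. Splitting and concatenation are tree operations followed by making $O(1)$ fresh certificates.

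\paragraph{Propagation.}
A {\em witness} for a wavelet $v$ is a point $p\in Y$ at which $H_v(p)$ is strictly smaller than $H_u(p)$ for each current neighbor $u$ of $v$. By (a) and (b), we can test for a witness in $\tO(1)$ time.

We test the bottom wavelet, the top wavelet, and every wavelet whose expiry is at most $x_1$. A tested wavelet without a witness is deleted, and its neighbors are then tested, or tested again. The old certificates are kept until the end, so the segments at $x_0$ remain available. A deletion does not change the minimum of the functions $H_v$ on $Y$. The wavelets left when no test is pending are the {\em survivors}.

\begin{observation}\label{obs:witness}
Every survivor has a witness, even if it was never tested.
\end{observation}
\begin{proof}
Let $v_1,\dots,v_l$ be a maximal run of untested survivors. They have their original neighbors, and the survivors $v_0$ and $v_{l+1}$ next to the run were tested and have witnesses. Let $\rho_0$ and $\rho_{l+1}$ be their optimal paths to these witnesses.

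For $1\le i\le l$, the zone of $v_i$ contains a point $p_i$ with abscissa $x_1$. By (c) and the invariants, the optimal path of the copy of $v_i$ to $p_i$ stays in the zone and crosses $x=x_0$ at an interior point $z_i$ of $Z_{v_i}$. Let $\rho_i$ be the segment $\overline{z_ip_i}$. The free extensions in the certificate are $1$-Lipschitz and agree with $f$ on the respective current segments. Hence
\begin{equation}\label{eq:beat}
f(z_i)+|\overline{z_iq}|<f(z)+|\overline{zq}|\qquad\text{for all } q\in\rho_i \text{ and } z\in Z_{v_{i-1}}\cup Z_{v_{i+1}} .
\end{equation}
For $1\le i<l$, a common point of $\rho_i$ and $\rho_{i+1}$ would satisfy~\eqref{eq:beat} in both directions, which is impossible. So $\rho_1,\dots,\rho_l$ are disjoint and ordered from bottom to top.

Suppose that $\rho_1$ meets $\rho_0$ or that $\rho_l$ meets $\rho_{l+1}$. Take the leftmost such point $q$, say on $\rho_0$ and $\rho_1$. Up to its abscissa, $\rho_1$ lies between $\rho_0$ and $\rho_{l+1}$, and hence in $R$. Then~\eqref{eq:beat} gives $H_{v_1}(q)<H_{v_0}(q)$, which contradicts (c) for $\rho_0$.

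So all $\rho_i$ lie between $\rho_0$ and $\rho_{l+1}$, and hence in $R$. By~\eqref{eq:beat}, $p_i$ is a witness for $v_i$.
\end{proof}

If $Y$ is a point, there is just one survivor and we are done. Otherwise, (b) shows that the witnesses appear along $Y$ in the order of the survivors. For adjacent survivors $u$ and $v$, let $\beta_{uv}$ be the lowest zero of $H_u-H_v$. It lies strictly between their witnesses. These points divide $Y$ into {\em new segments} of positive length, one for each survivor. Applying (b) to successive pairs shows that $f^+=H_v$ on the new segment of $v$. It also gives~\eqref{eq:reg} at each $\beta_{uv}$. Together with (a), this proves that $f^+$ is a wavefront.

Call a survivor {\em inner} if it is neither the lowest nor the highest survivor.

\begin{observation}\label{obs:inner}
Every point of the new segment of an inner survivor $v$ is reached optimally, within $R$, by a ray of $v$ through $Z_v$.
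\end{observation}
\begin{proof}
Let $p$ be such a point. By (c), the optimal path of $v$ to $p$ is disjoint from the optimal paths of the two neighboring survivors to their witnesses. It lies strictly between them, so it touches neither the floor nor the ceiling. It is therefore a segment $\overline{zp}$, and $z\in Z_v$ is interior to $Z$.

Since $H_v(p)=f^+(p)$, the point $z$ is a local minimum of $z'\mapsto f(z')+|\overline{z'p}|$ on $Z$. If $\theta$ is the angle of $\overline{zp}$, this gives $f'(z-)\le\sin\theta\le f'(z+)$. By~\eqref{eq:reg}, equality holds throughout. So $\overline{zp}$ continues the ray of $v$ through $z$.
\end{proof}

Thus each inner survivor keeps its generator and remains one wavelet.

\begin{observation}\label{obs:keep}
If $v$ and its original neighbors $u$ and $w$ are all inner survivors, then the old certificate of $v$ satisfies both invariants at $x_1$. In particular, it has not expired.
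\end{observation}
\begin{proof}
The first invariant follows from Observation~\ref{obs:inner}. It implies that $U,V,W$ agree with $f^+$ on the respective new segments. So $U=V$ at $\beta_{uv}$, and by (b), $U\le V$ below it.

Let $y$ be an interior point of the new segment of $v$. Distinct rays of $v$ cross the line $x=a$ of the certificate at distinct points. So the ray to $y$ crosses this line strictly above the bottom of the copy of $v$, and hence strictly above the start of the optimal path of $U$ to $y$. Therefore $U'(y)>V'(y)$, and $U>V$ above $\beta_{uv}$. The argument at $\beta_{vw}$ is symmetric.
\end{proof}

To finish the propagation, we replace the lowest and highest survivors by the $O(1)$ wavelets given by (a). We make fresh certificates wherever Observation~\ref{obs:keep} does not apply, which is at $O(1+\Delta)$ wavelets. By the same observation, only $O(1+\Delta)$ certificates had expired. The stored minima locate each of them in $\tO(1)$ time, and each deletion causes at most two further tests. The total time is $\tO(1+\Delta)$, which proves Lemma~\ref{lem:prop}.

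\section{The overall algorithm}\label{sec:main}

The algorithm is recursive. A {\em task} consists of a region and some {\em terminals} in it. It is described by an instance with size $N$ and $r$ strands, in which each terminal is a strand endpoint or a one-point strand. In the top task, the region is $\calF$, the terminals are $s,t_1,\dots,t_k$, and $r=O(h+k)$. In a recursive task, the region is a cell, there are two terminals on its doors, and $r=O(1)$. A recursive task outputs the vertices of the shortest path between its terminals in order, and its caller consumes them as they are produced.

Put $m=K+r$. Let $\Lambda=\log^{O(1)}n$ be such that Lemma~\ref{lem:chains} makes $O(m\Lambda)$ oracle calls. If $N\le(K^3+r)\log^{c'}n$, we solve the task in memory by (T2). The constant $c'$ is chosen so that otherwise every term $\tO(m\Lambda)$ below is $O(N)$. In that case we perform five steps.

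\paragraph{Step 1: coarse and fine cells.}
Apply Lemmas~\ref{lem:cells} and~\ref{lem:list} with $\lambda=\lceil N/K\rceil$. This divides the region into $O(m)$ {\em coarse} cells, and all terminals lie on doors. Then subdivide each coarse cell with $\lambda=g$, where $g=\lceil N/(m\Lambda)\rceil$. This gives $O(m\Lambda)$ {\em fine} cells of size $O(g)$. We store each cell in $O(1)$ words.

\paragraph{Step 2: indexing the hourglasses.}
For each coarse cell $C$ with two doors, we generate the paths $\pi_1$ and $\pi_2$ of (T3) by recursive tasks. The fine cells of $C$ are connected by chords in the pattern of a tree. The path $\pi_i$ meets, in order, the chords on the tree path between the fine cells that contain its ends. While reading $\pi_i$, we record its first point on each of these chords, together with the number of vertices and the length up to that point.

The part of $\pi_i$ between two consecutive recorded points, counting the ends of $\pi_i$ as recorded, is called a {\em block}. A fine cell is bounded by chords of $C$, so a block is the shortest path between its ends within one fine cell. One recursive task of size $O(g)$ therefore reproduces a block, in either direction. To find a requested vertex of $\pi_i$ and the length up to it, we locate its block by binary search, reproduce the block, and count. There are $O(m\Lambda)$ blocks in all.

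A vertex of $\pi_1$ on side~2 lies on $\pi_2$, and a vertex of $\pi_2$ on side~1 lies on $\pi_1$. By general position, each end of the shared subpath is a vertex of one of these two kinds. So $O(1)$ further passes over the two paths find the shared subpath, or show that there is none.

\paragraph{Step 3: the region $D$.}
Let $D$ be the union of the open hourglasses and of the funnels with nonempty interior. Its boundary consists of unshared parts of the paths $\pi_i$ and of parts of doors. The nodes are the ends of the doors of coarse cells, the vertices and terminals on these doors, and the ends of the shared subpaths. Each shared subpath of positive length becomes a link, and so does each part of a door between consecutive nodes. There are $O(m)$ chains, nodes and links, and Step~2 provides the oracle.

\begin{observation}\label{obs:same}
The distance between two terminals in $D$, with links, equals their distance in the region of the task.
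\end{observation}
\begin{proof}
The set $D$ and the paths represented by the links lie in the region, which gives one inequality. For the other, cut a shortest path in the region at the doors. A part that starts and ends on the same door runs along that door. A maximal run along doors starts and ends at terminals or at vertices where the path bends. These are nodes, so the run consists of links. Every other part joins the two doors of a cell. By (T3), apart from runs along doors, it lies in $D$ except that it may traverse an entire shared subpath, which is a link.
\end{proof}

\paragraph{Step 4: the distances.}
Run the algorithm of Lemma~\ref{lem:chains}. By Observation~\ref{obs:same}, it finds the distances from the first terminal to the others.

\paragraph{Step 5: the path.}
Obtain the $O(m)$ parts of the required shortest path and output them in order. Expand chain portions and shared subpaths block by block, and omit points at which the path does not bend. A shortest path is simple, so it traverses each block completely at most once. Each part also involves at most two incomplete blocks. Hence $O(m\Lambda)$ blocks are reproduced.

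\paragraph{Analysis.}
Apart from recursive tasks, the five steps take $O(N)+\tO(m\Lambda)=O(N)$ time and $\tO(m\Lambda+K^3)=\tO(r+K^3)$ workspace. Step~2 makes $O(1)$ recursive calls per coarse cell, of total size $O(N)$. Steps~4 and~5 make $O(m\Lambda)$ calls of size $O(g)$, again of total size $O(N)$.

Each recursive task has size $O(N/K)$, so the depth is $O(1/\eps)$. A recursive task that is solved in memory concerns a simple polygon and takes linear time. By induction on the depth, every recursive task takes time linear in its size. Only one task per level is active at a time, so the total workspace is
\[\tO(h+k+K^3)=O\bigl(n^\eps+(h+k)\log^cn\bigr).\]

The top task takes $O(n)$ time unless it is itself solved in memory. In that case it takes $O(n+h\log h+k\log n)=O(n+(h+k)\log(h+k))$ time. Its workspace is then within the bound above, because $n\le(K^3+r)\log^{c'}n$. We have proved our main result.

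\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that the following holds for every fixed $\eps>0$. Let $h$ pairwise disjoint polygonal obstacles with $n$ vertices, a source $s$, and $k\le n$ points $t_1,\dots,t_k$ be given in read-only memory. All distances $d(s,t_i)$ can be computed deterministically in $O(n+(h+k)\log(h+k))$ time with $O(n^\eps+(h+k)\log^cn)$ words of workspace. A shortest path to any one $t_i$ can then be reported in $O(n)$ time with the same workspace.

In particular, a shortest path between two points can be found in $O(n+h\log h)$ time with $O(n^\eps+h\log^cn)$ words, and in a simple polygon in $O(n)$ time with $O(n^\eps)$ words.
\end{theorem}

\section{Concluding remarks}\label{sec:con}

We have shown that the optimal running time for shortest paths among polygonal obstacles does not require linear working memory, unless the number of obstacles is nearly linear. We made no attempt to minimize the exponent $c$. The constant factor in the running time is exponential in $1/\eps$, because each level of recursion multiplies the total size of the subproblems by a constant.

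Three questions remain. The first is whether the entire shortest path map can be written to the output within the bounds of Theorem~\ref{thm:main}. Our wavefronts never enter the parts of a cell outside its hourglass, so this does not follow from our algorithm. The second is whether near-linear time is possible with workspace polynomially smaller than $h$. The third is whether a simple polygon can be handled in near-linear time with polylogarithmic workspace.

\end{document}
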